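\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Relaxation of large weak solutions to fluid-particle flows]
{Uniform bounds and exponential relaxation of large weak solutions to the Navier-Stokes-Vlasov-Fokker-Planck equations}
\author{Claude}
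\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the Navier-Stokes equations coupled by the Stokes drag to the Vlasov-Fokker-Planck equation, on the torus of dimension $d=2$ or $3$. The fluid is either incompressible, or compressible with adiabatic exponent $\gamma>d/2$, and vacuum is allowed. We prove that every finite energy weak solution converges exponentially to equilibrium, at a rate independent of the initial energy. No smallness and no a priori bound beyond the energy class is assumed. For three-dimensional flows of constant density with bounded particle data having six moments, the fluid velocity becomes a strong solution after a finite time. The proof combines a nonlinear macro-micro decomposition with a new $L^1$-$L^\infty$ estimate for the kinetic equation with a force in $L^2_tL^p_x$, valid in the optimal range $p>d$.
\end{abstract}

\maketitle

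\section{Introduction}

We consider a cloud of Brownian particles carried by a viscous fluid in the periodic box $\T^d=\R^d/\mathbb Z^d$, $d=2,3$. The motion is described by the Navier-Stokes-Vlasov-Fokker-Planck system \cite{CG,GHMZ,MV}:
\begin{align}
&\partial_t n+\dv(nu)=0,\label{e1}\\
&\partial_t(nu)+\dv(nu\otimes u)+\nabla P=\mu\Delta u+(\mu+\mu')\nabla\dv u+\cM,\label{e2}\\
&\partial_tF+v\cdot\nabla_xF=\dv_v\big((v-u)F+\nabla_vF\big).\label{e3}
\end{align}
Here $n(t,x)\ge0$, $u(t,x)\in\R^d$ and $P(t,x)$ are the density, velocity and pressure of the fluid, and $F(t,x,v)\ge0$, $v\in\R^d$, is the distribution of the particles. The viscosities satisfy $\mu>0$ and $2\mu+\mu'>0$, and
$$\cM=\int_{\R^d}(v-u)F\dd v$$
is the momentum received by the fluid. The system is closed in one of two ways:
\begin{itemize}
\item[(C)] the fluid is compressible, and $P=n^\gamma$ with $\gamma>d/2$;
\item[(I)] the fluid is incompressible, $\dv u=0$, and $P$ is a Lagrange multiplier.
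\end{itemize}
Case (I) contains the classical model with $n\equiv1$. Such systems are used for sprays, aerosols and sedimentation; see \cite{CG,MW} and the references there. We prescribe
\begin{equation}\label{e4}
(n,nu,F)|_{t=0}=(n_0,n_0u_0,F_0).
\end{equation}
Our aim is to prove that all weak solutions of \eqref{e1}--\eqref{e4} relax exponentially fast to a constant fluid state and a translate of the Maxwellian
$$M(v)=(2\pi)^{-d/2}e^{-|v|^2/2},$$
however large the data are.

Let us recall what is known. Near equilibrium, global solutions and their decay were obtained by Goudon, He, Moussa and Zhang \cite{GHMZ} in case (I), by Carrillo, Duan and Moussa \cite{CDM} for inviscid incompressible flows, and by Chae, Kang and Lee \cite{CKL2} in case (C). Li and Shou \cite{LS2} reached critical regularity. Flows with energy exchange were treated by Mu and Wang \cite{MW} and by Li, Ni and Xin \cite{LNX}. For large data, weak solutions were constructed by Mellet and Vasseur \cite{MV} in case (C), and by Chae, Kang and Lee \cite{CKL1} for $n\equiv1$. Their partial regularity for $n\equiv1$ is studied in \cite{DSWY}.

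Less is known on the behavior of large solutions as $t\to\infty$. Convergence to equilibrium was proved by He \cite{He} for smooth incompressible flows in dimension two, and by Li and Shou \cite{LS1} for a one-dimensional compressible model. Very recently, Dechicha and Hmidi \cite{DH} proved that weak solutions with $n\equiv1$ on $\T^d$ converge in $L^1_{x,v}\times L^2_x$. This result is qualitative. Relaxation has also been studied after replacing the drag by a locally averaged one, so that the particles see a smooth velocity field. This was done by Shvydkoy and Teolis \cite{ST} for incompressible fluids, and by Choi and Shvydkoy \cite{CS} for compressible fluids with density-dependent viscosities. The exponential decay in \cite{CS} is conditional on density bounds, which are verified in certain cases in dimensions one and two.

As far as we know, no rate was available for large weak solutions of \eqref{e1}--\eqref{e3} itself in dimension three, even for $n\equiv1$. We prove three results:
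\begin{itemize}
\item[(1)] every finite energy weak solution, in case (C) or (I), converges exponentially in relative energy;
\item[(2)] $F$ becomes bounded instantly and stays bounded uniformly in time;
\item[(3)] for $n\equiv1$, such solutions exist for all finite energy data, and under mild assumptions on $F_0$ the three-dimensional flow is eventually strong.
\end{itemize}
The precise statements are in Section \ref{main}.

Our splitting of the dissipation is a nonlinear analogue of the macro-micro decomposition of Mu and Wang \cite{MW}. They split the linearized Fokker-Planck dissipation along all the modes exchanged with the fluid, and not only along its kernel. The exchange terms then complete squares in the relative velocity and the relative temperature, and the remaining macroscopic quantities are recovered one after another. For the momentum mode this device appears earlier in \cite{CDM}. We work far from equilibrium, with the orthogonal projection replaced by the local Maxwellian having the density $a$ and the bulk velocity $b$ of $F$. The underlying entropy identity is classical \cite{CG,MV}.

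The main difficulty is that the square is now $\int a|b-u|^2\dd x$, with the unknown weight $a$. To recover $\int a|b|^2\dd x$, one has to bound $\int a|u|^2\dd x$ by the viscous dissipation. In dimension three this calls for $a\in L^\infty(1,\infty;L^{3/2})$. The same condition is a well-known obstacle for the Vlasov-Navier-Stokes system \cite{CK,HMM}. The energy gives only $a\log a\in L^1$, and the maximum principle gives only $F\le e^{dt}\|F_0\|_{L^\infty}$. Moreover, the force $u$ is merely in $L^2_tL^6_x$. This is far on the supercritical side of the Kolmogorov scaling $(t,x,v)\mapsto(\varepsilon^2t,\varepsilon^3x,\varepsilon v)$, on which the kinetic De Giorgi-Moser theory \cite{PP,GIMV} is based. Chen and Ren \cite{CR} have recently obtained local bounds for a supercritical class of divergence-free drifts.

We use instead the fact that the force does not depend on $v$, and we reach the optimal range $u\in L^2_tL^p_x$, $p>d$. A level set of $F$ is sorted according to the size of its sections at fixed $v$. The thick sections occupy few velocities, and the diffusion in $v$ controls them. For the thin sections we compare $F$ with a Kolmogorov flow having an \emph{artificially large} diffusivity, over a short time adapted to their size. The use of the Kolmogorov kernel for $L^\infty$ bounds goes back to Pascucci and Polidoro \cite{PP}. The transfer of non-concentration from $v$ to $x$ is in the spirit of Golse and Saint-Raymond \cite{GSR}.

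It then remains to recover the two densities. For $a$ we use the logarithm of a backward solution as a test function. This is an Eulerian form of the entropy bound given by Girsanov's theorem, see \cite{BD}, and it requires no regularity of $F$. For $n$ we use an interaction functional built on the pressure estimate of \cite{Lions,FNP}. For the fluid alone, exponential decay of weak solutions was obtained from a functional of this kind by Peng, Shi and Wu \cite{PSW}. Domains with walls are not treated here.

Section 2 contains the definitions, the decomposition and the main results. The $L^\infty$ estimate is proved in Section 3, and the exponential decay in Section 4. Section 5 is devoted to flows of constant density.

\section{Preliminaries and main results}

\subsection{Notations}
We write $Q=\T^d\times\R^d$. The symbols $\int$ and $\iint$, without domain, denote integration over $\T^d$ and $Q$. The norm $\|\cdot\|_q$ is that of $L^q(\T^d)$ or $L^q(Q)$, and $\langle v\rangle=(1+|v|^2)^{1/2}$. We denote by $\Gamma_t$ and $\Gamma^{\rm per}_t$ the kernels of $e^{t\Delta}$ on $\R^d$ and $\T^d$. The operator $\Delta^{-1}$ on $\T^d$ annihilates constants. We set
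$$a=\int_{\R^d}F\dd v,\qquad ab=\int_{\R^d}vF\dd v,$$
with $b=0$ where $a=0$. Thus $\cM=a(b-u)$.

Throughout, the data satisfy
\begin{equation}\label{data}
n_0,F_0\ge0,\qquad n_0|u_0|^2\in L^1,\qquad (1+|v|^2+|\log F_0|)F_0\in L^1,
\end{equation}
with $n_0\in L^\gamma$ in case (C), and $n^*:=\|n_0\|_\infty<\infty$, $\dv u_0=0$ in case (I). The masses $\bar n=\int n_0$ and $\bar a=\iint F_0$ are positive. By the \emph{parameters} we mean $d,\mu,\mu',\bar n,\bar a$, together with $\gamma$ in case (C) and $n^*$ in case (I). Define
$$\Pi(z|y)=\frac{z^\gamma-y^\gamma-\gamma y^{\gamma-1}(z-y)}{\gamma-1},\qquad
\cP=\begin{cases}\int\Pi(n|\bar n)&\text{in case (C)},\\ 0&\text{in case (I)}.\end{cases}$$
The viscous and kinetic dissipation rates are
$$\cD_{\rm f}=\int\big(\mu|\nabla u|^2+(\mu+\mu')(\dv u)^2\big),\qquad
\cD_{\rm k}=\iint\frac{|\nabla_vF+(v-u)F|^2}{F},$$
and $\cD=\cD_{\rm f}+\cD_{\rm k}$. We have $\cD_{\rm f}\ge\min\{\mu,2\mu+\mu'\}\|\nabla u\|_2^2$. Expanding the square gives
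\begin{equation}\label{Dk}
\cD_{\rm k}=\iint\big(4|\nabla_v\sqrt F|^2+|v-u|^2F-2dF\big).
\end{equation}

\subsection{Weak solutions}
In view of \eqref{Dk}, the integrability required below only expresses that the energy and the dissipation are finite.

\begin{Definition}\label{def1}
Given $u=u(t,x)$, a \emph{finite entropy solution} of \eqref{e3} on $[0,T]$ is a distributional solution $F\ge0$, weakly continuous from $[0,T]$ to $L^1(Q)$, such that
$$\sup_{0\le t\le T}\iint(1+|v|^2+|\log F|)F+\int_0^T\!\!\iint\big(|\nabla_v\sqrt F|^2+|u|^2F\big)<\infty.$$
\end{Definition}

Such a solution satisfies, for all $s<t$,
\begin{equation}\label{weak}
\iint F\varphi\,\Big|_s^t=\int_s^t\!\!\iint F\big(\partial_t\varphi+v\cdot\nabla_x\varphi+(u-v)\cdot\nabla_v\varphi+\Delta_v\varphi\big).
\end{equation}
By a cutoff in $v$, this holds for every smooth $\varphi$ with $|\varphi|+|\partial_t\varphi|+|\Delta_v\varphi|\le C\langle v\rangle^2$ and $|\nabla_{x,v}\varphi|\le C\langle v\rangle$.

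\begin{Definition}\label{def2}
A triple $(n,u,F)$ is a \emph{finite energy weak solution} of \eqref{e1}--\eqref{e4} if the following hold for every $T>0$.
\begin{itemize}
\item[(i)] $n\ge0$, $u\in L^2(0,T;H^1)$ and $n|u|^2\in L^\infty(0,T;L^1)$. In case (C), $n\in L^\infty(0,T;L^\gamma)$. In case (I), $n\le n^*$ and $\dv u=0$.
\item[(ii)] $F$ is a finite entropy solution on $[0,T]$ with $F(0)=F_0$.
\item[(iii)] Equations \eqref{e1}, \eqref{e2} and their initial conditions hold in distributions, with divergence-free test fields in case (I). In case (C),
\begin{equation}\label{renn}
\partial_t\beta(n)+\dv(\beta(n)u)=(\beta(n)-n\beta'(n))\dv u
\end{equation}
for all $\beta\in C^1([0,\infty))$ which are constant for large arguments.
\item[(iv)] For $s=0$ and for almost every $s>0$, and for almost every $t>s$,
\begin{equation}\label{fluidE}
\Big(\frac12\int n|u|^2+\cP\Big)\Big|_s^t+\int_s^t\cD_{\rm f}\le\int_s^t\!\!\int\cM\cdot u.
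\end{equation}
\end{itemize}
\end{Definition}

Thus $(n,u)$ is a solution with force $\cM$ in the sense of Leray, with the strong energy inequality, or in the sense of Lions and Feireisl \cite{Lions,FNP}. An energy inequality starting from almost every time is also part of the definition in \cite{CS}.

We shall need a chain rule of DiPerna-Lions type \cite{DL}. Call $\beta\in C^2([0,\infty))$ \emph{admissible} if $\beta(0)=0$ and both $\beta'(z)$ and $(1+z)\beta''(z)$ are bounded.

\begin{Lemma}\label{chain}
Let $G\ge0$ be weakly continuous from $[0,T]$ to $L^1(Q)$, with $\nabla_v\sqrt G\in L^2((0,T)\times Q)$. Suppose that
$$(\partial_t+v\cdot\nabla_x-A(t)\Delta_v)G=R,$$
where $A$ is bounded and $R\in L^1((0,T)\times Q)$. Then, for admissible $\beta$,
\begin{equation}\label{ren}
(\partial_t+v\cdot\nabla_x-A\Delta_v)\beta(G)=\beta'(G)R-A\beta''(G)|\nabla_vG|^2.
\end{equation}
For all $s<t$, $\iint\beta(G)\big|_s^t$ equals the integral of the right hand side over $(s,t)\times Q$.
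\end{Lemma}

\begin{proof}
Let $G_\varepsilon=G*\chi_\varepsilon$, with a standard mollifier in $(x,v)$. It solves the same equation with right hand side $R*\chi_\varepsilon+G*(v\cdot\nabla_x\chi_\varepsilon)$. The kernel $v\cdot\nabla_x\chi_\varepsilon$ is the $L^1$-preserving dilation of a fixed function of integral zero. Hence this right hand side tends to $R$ in $L^1$.

The function $G_\varepsilon$ is smooth in $(x,v)$ and absolutely continuous in $t$, so the chain rule applies to it. By the Cauchy-Schwarz inequality,
$$|\beta''(G_\varepsilon)|\,|\nabla_vG_\varepsilon|^2\le C\,|\nabla_v\sqrt G|^2*\chi_\varepsilon,$$
and the right hand side converges in $L^1$. Thus $\beta''(G_\varepsilon)|\nabla_vG_\varepsilon|^2\to\beta''(G)|\nabla_vG|^2$ in $L^1$, by generalized dominated convergence. Since $G_\varepsilon(t)\to G(t)$ in $L^1$ for every $t$, we obtain the weak form of \eqref{ren} between any two times. The last assertion follows by testing with cutoffs in $v$ which increase to $1$.
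\end{proof}

\subsection{Reformulation}
Testing \eqref{e1}, \eqref{e2} with constants, and \eqref{weak} with $1$ and $v$, shows that both masses and the total momentum $\int(nu+ab)$ are conserved. The expected limit is therefore $(\bar n,u_\infty,\bar aM(v-u_\infty))$, where
$$u_\infty=\frac1{\bar n+\bar a}\Big(\int n_0u_0+\iint vF_0\Big).$$
Define the relative entropy and the relative energy by
$$\cH=\iint F\log\frac{F}{\bar aM(v-u_\infty)},\qquad \cE=\frac12\int n|u-u_\infty|^2+\cP+\cH.$$
We write $\cE_0$ for the value of $\cE$ on the data.

\begin{Lemma}\label{energy}
Every finite entropy solution satisfies, for all $s<t$,
\begin{equation}\label{kinE}
\iint F\log\frac FM\,\Big|_s^t+\int_s^t\cD_{\rm k}=-\int_s^t\!\!\int\cM\cdot u.
\end{equation}
Consequently, under {\rm(i)--(iii)}, inequality \eqref{fluidE} is equivalent to
\begin{equation}\label{totE}
\cE(t)+\int_s^t\cD\le\cE(s).
\end{equation}
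\end{Lemma}

\begin{proof}
Apply Lemma \ref{chain} with $A=1$ and $R=(v-u)\cdot\nabla_vF+dF$. After an integration by parts in $v$,
$$\iint\beta(F)\Big|_s^t=\int_s^t\!\!\iint\Big(d\big(F\beta'(F)-\beta(F)\big)-\beta''(F)|\nabla_vF|^2\Big).$$
Choose $\beta'(z)=1+\log\frac{z+\varepsilon}{1+\varepsilon z}$ with $0<\varepsilon<1$. Then $|\beta'(z)|\le1+|\log z|$ and $0\le\beta''(z)\le1/z$. As $\varepsilon\to0$, dominated convergence gives
$$\iint F\log F\,\Big|_s^t=\int_s^t\!\!\iint\big(dF-4|\nabla_v\sqrt F|^2\big).$$
Adding \eqref{weak} with $\varphi=|v|^2/2$ and using \eqref{Dk}, we get \eqref{kinE}. Finally, $\cE$ differs from $\frac12\int n|u|^2+\cP+\iint F\log(F/M)$ by conserved quantities.
\end{proof}

In particular, $\cE$ is nonincreasing outside a null set of times, which we discard. The Galilean transformation
$$(n,u,F)\mapsto\big(n(t,x+tu_\infty),\ u(t,x+tu_\infty)-u_\infty,\ F(t,x+tu_\infty,v+u_\infty)\big)$$
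preserves the equations and \eqref{totE}. When studying a given solution, we therefore assume that $u_\infty=0$, that is,
\begin{equation}\label{mom}
\int(nu+ab)=0.
\end{equation}

\subsection{Macro-micro decomposition}
We take the local Maxwellian $M_F=aM(v-b)$ as the macroscopic part of $F$. It carries the mass, which is conserved, and the momentum, which is exchanged with the fluid. Set
$$\cH_{\rm mic}=\iint F\log\frac F{M_F},\quad \cD_{\rm mic}=\iint\frac{|\nabla_vF+(v-b)F|^2}F,\quad \cS=\int a\log\frac a{\bar a}.$$
All three are nonnegative. A direct computation, using $\int_{\R^d}(\nabla_vF+(v-b)F)\dd v=0$, gives
\begin{equation}\label{mm}
\cH=\cH_{\rm mic}+\frac12\int a|b|^2+\cS,\qquad \cD_{\rm k}=\cD_{\rm mic}+\int a|b-u|^2.
\end{equation}
The Gaussian logarithmic Sobolev inequality \cite{Gross}, applied at each $x$, states that $\cH_{\rm mic}\le\frac12\cD_{\rm mic}$. Since $\frac12|b|^2\le|b-u|^2+|u|^2$, we conclude that
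\begin{equation}\label{split}
\cE\le\cD_{\rm k}+\int(n+a)|u|^2+\cS+\cP.
\end{equation}
The last three terms will be estimated in this order.

\subsection{Main results}\label{main}
The first result is the exponential relaxation of arbitrary weak solutions.

\begin{Theorem}\label{T1}
Let $d\in\{2,3\}$, and let $(n,u,F)$ be a finite energy weak solution in case {\rm(C)} or {\rm(I)}. There are $\lambda,N>0$ depending only on the parameters, and $C>0$ depending only on the parameters and on an upper bound for $\cE_0$, such that
\begin{align}
\cE(t)&\le C\cE_0e^{-\lambda t}&&\text{for almost every }t>0,\label{dec}\\
\|F(t)\|_\infty&\le C(1+t^{-N})&&\text{for every }t>0,\label{bdd}\\
\int_t^\infty\|u-u_\infty\|_{H^1}^2&\le C\cE_0e^{-\lambda t}&&\text{for every }t\ge1.\label{decu}
\end{align}
\end{Theorem}

By Pinsker's inequality, $\|F-\bar aM(\cdot-u_\infty)\|_1^2\le2\bar a\cE$. Together with \eqref{bdd}, this shows that $F$ converges exponentially in $L^q(Q)$ for every $1\le q<\infty$.

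The second result is the linear estimate behind \eqref{bdd}.

\begin{Theorem}\label{T2}
Let $d\ge2$ and $d<p<\infty$. There are $C,N>0$, depending only on $d$ and $p$, such that every finite entropy solution of \eqref{e3} on $[0,1]$ with $u\in L^2(0,1;L^p(\T^d))$ satisfies
\begin{equation}\label{ultra}
\|F(t)\|_\infty\le C\Big(\frac{1+\|u\|_{L^2(0,1;L^p)}}{t}\Big)^N\|F(0)\|_1,\qquad0<t\le1.
\end{equation}
\end{Theorem}

\begin{Remark}
The theorem fails for $p=d$. Let $V$ be smooth on $\T^d\setminus\{0\}$, with $e^{-V}=(\log\frac1{|x|})^{1/2}$ near $0$. Then $u=-\nabla V\in L^d$, and $F=e^{-V}M$ is an unbounded stationary finite entropy solution. We have not optimized $N$. The proof gives $N=28$ for $d=3$ and $p=6$.
\end{Remark}

The third result concerns the classical incompressible model.

\begin{Theorem}\label{T3}
Consider case {\rm(I)} with $n\equiv1$.
\begin{itemize}
\item[(1)] For $d\in\{2,3\}$ and all data satisfying \eqref{data}, there exists a finite energy weak solution.
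\item[(2)] Let $d=3$, $F_0\in L^\infty$ and $|v|^6F_0\in L^1$. For every finite energy weak solution there are $T_*,C,\lambda_1>0$ such that $u\in C([T_*,\infty);H^1)$ and
$$\|u(t)-u_\infty\|_{H^1}^2+\int_t^\infty\|\nabla^2u\|_2^2\le Ce^{-\lambda_1t},\qquad t\ge T_*.$$
\end{itemize}
\end{Theorem}

\begin{Remark}
For the Maxwellian model with $d\le3$, part (1) removes the assumption $F_0\in L^{1+\varepsilon}$ of \cite{DH}. We do not prove existence for variable density. The compressible construction is due to Mellet and Vasseur \cite{MV}, who work in a bounded domain. Theorem \ref{T1} applies to every solution in the sense of Definition \ref{def2}, however it is obtained.
\end{Remark}

\section{Uniform bounds of the distribution function}

In this section we prove Theorem \ref{T2}. All constants depend only on $d$ and $p$. We first remove the friction. Put $s=1-e^{-t}\in[0,s_1]$, where $s_1=1-e^{-1}$, and define $G$ by
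\begin{equation}\label{cv}
F(t,x,v)=e^{dt}G(s,x,e^tv).
\end{equation}
Then $G$ has the same mass as $F$, the functions $\nabla_v\sqrt G$ and $B\sqrt G$ are square integrable, and
\begin{equation}\label{G}
\partial_sG+v\cdot\nabla_xG+B(s,x)\cdot\nabla_vG=A(s)\Delta_vG,
\end{equation}
where $B=e^{2t}u$ and $A=e^{3t}\in[1,e^3]$. We set
$$K=\|B\|_{L^2(0,s_1;L^p)},\qquad\delta=\min\Big\{\frac1p,\frac{1-d/p}{2d+1}\Big\},\qquad\alpha=\frac\delta2.$$
Note that $K\le C\|u\|_{L^2(0,1;L^p)}$, and that $\delta>0$ because $p>d$.

\subsection{Estimate of level sets}
The following superlinear bound is the main step.

\begin{Proposition}\label{gain}
Let $g:(-\infty,s_1)\times Q\to[0,1]$ vanish for $s\le0$ and satisfy, in distributions,
\begin{equation}\label{g}
\partial_sg+v\cdot\nabla_xg+B\cdot\nabla_vg=A\Delta_vg+R,
\end{equation}
with $B\cdot\nabla_vg\in L^1$. Suppose that
\begin{equation}\label{U}
\sup_s|\{g(s)>0\}|+\int_0^{s_1}\big(\|\nabla_vg\|_2^2+\|R\|_1\big)\dd s\le U.
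\end{equation}
Then
\begin{equation}\label{gainest}
\int_0^{s_1}|\{g(s)=1\}|\dd s\le C(1+K)U^{1+\alpha}.
\end{equation}
\end{Proposition}

\begin{proof}
The left hand side is at most $U$, so we may assume $0<U<1$. Since $\nabla_vg=0$ almost everywhere on $\{g=0\}$, H\"older's inequality gives
\begin{equation}\label{hold}
\|g(s)\|_1\le U,\quad\|\nabla_vg(s)\|_{p'}\le U^{\frac12-\frac1p}\|\nabla_vg(s)\|_2,\quad\int_0^{s_1}\|\nabla_vg\|_1\dd s\le U,
\end{equation}
where $p'=p/(p-1)$. Denote the size of a section by
$$m(s,v)=|\{x\in\T^d:\ g(s,x,v)=1\}|.$$

{\bf Step 1: The Kolmogorov flow.}
For $\kappa>0$, let $P_r^\kappa$ be the solution operator of $\partial_rh+v\cdot\nabla_xh=\kappa\Delta_vh$. Kolmogorov's formula reads
$$P^\kappa_rh(x,v)=\iint\Gamma^{\rm per}_{\kappa r^3/12}\Big(x-y-\frac r2(v+w)\Big)\Gamma_{\kappa r}(v-w)h(y,w)\dd y\dd w.$$
The operator $P_r^\kappa$ is a contraction on $L^1$. If $\kappa r^3\le1$, it also satisfies, for every measurable $\Omega\subset\R^d$,
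\begin{align}
\int_{\R^d}\sup_x|P^\kappa_rh|\dd v&\le C(\kappa r^3)^{-d/2}\|h\|_1,\label{K1}\\
\|P^\kappa_r\dv_vZ\|_1&\le C(\kappa r)^{-1/2}\|Z\|_1,\label{K2}\\
\iint_{\T^d\times\Omega}|P^\kappa_r(B\cdot Z)|&\le|\Omega|^{1/p}\|B\|_{L^p(\T^d)}\|Z\|_{p'}.\label{K3}
\end{align}
For \eqref{K1}, bound the first factor of the kernel by its supremum. For \eqref{K2}, integrate by parts in $w$. The $w$-gradient of the kernel has $L^1_{x,v}$ norm at most $Cr(\kappa r^3)^{-1/2}+C(\kappa r)^{-1/2}$. For \eqref{K3}, integrate the kernel over $\T^d\times\Omega$. The left hand side is then at most
$$\iint|B(y)|\,\psi(w)\,|Z(y,w)|\dd y\dd w,\qquad\psi=\Gamma_{\kappa r}*\mathbf 1_\Omega,$$
and $\|\psi\|_{L^p(\R^d)}\le|\Omega|^{1/p}$. Here we have used that $B$ does not depend on the velocity.

{\bf Step 2: Thin sections.}
Fix $0<\eta\le1$ and define
\begin{align*}
\Omega_\eta(s)&=\{v:\ \eta/2<m(s,v)\le\eta\},\\
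E_\eta(s)&=\{(x,v):\ g(s,x,v)=1,\ v\in\Omega_\eta(s)\}.
\end{align*}
Since $\int_{\R^d}m(s,v)\dd v\le U$, we have $|\Omega_\eta(s)|\le2U/\eta$. Choose
$$\tau=\eta^{\frac1p+\delta},\qquad\sigma=\eta^\delta,\qquad\kappa=\frac{\sigma^2}\tau=\eta^{\delta-\frac1p}.$$
Then $\kappa\ge1$, so that $|A-\kappa|\le C\kappa$. Also $\kappa\tau^3=(\sigma\tau)^2\le1$. Rewrite \eqref{g} as
$$(\partial_s+v\cdot\nabla_x-\kappa\Delta_v)g=W,\qquad W=R-B\cdot\nabla_vg+(A-\kappa)\dv_v\nabla_vg.$$
Testing with the adjoint flow of a function in $C_c^\infty(Q)$, we obtain for almost every $s$
\begin{equation}\label{duh}
g(s)=P^\kappa_\tau g(s-\tau)+\int_0^\tau P_r^\kappa W(s-r)\dd r.
\end{equation}
By \eqref{K2} and \eqref{hold}, the integral converges in $L^1(Q)$ for almost every $s$.

Integrate \eqref{duh} over $E_\eta(s)$, where $g(s)=1$. Each section of this set has measure at most $\eta$, so \eqref{K1} applies to the first term. For the others we use \eqref{K2}, \eqref{K3} and \eqref{hold}. This gives
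\begin{align*}
|E_\eta(s)|\le{}&C\eta(\sigma\tau)^{-d}U+\int_0^\tau\|R(s-r)\|_1\dd r\\
&+C\Big(\frac U\eta\Big)^{\frac1p}U^{\frac12-\frac1p}\int_0^\tau\|B(s-r)\|_p\|\nabla_vg(s-r)\|_2\dd r\\
&+C\int_0^\tau\Big(\frac\kappa r\Big)^{\frac12}\|\nabla_vg(s-r)\|_1\dd r.
\end{align*}
Now integrate in $s$. Since $\int_0^{s_1}\|B\|_p\|\nabla_vg\|_2\dd s\le KU^{1/2}$ and $\int_0^\tau(\kappa/r)^{1/2}\dd r=2\sigma$,
$$\int_0^{s_1}|E_\eta(s)|\dd s\le CU\big(\eta(\sigma\tau)^{-d}+\tau+K\tau\eta^{-\frac1p}+\sigma\big).$$
By our choices, $\tau\le\tau\eta^{-1/p}=\sigma=\eta^\delta$ and $\eta(\sigma\tau)^{-d}=\eta^{1-d/p-2d\delta}\le\eta^\delta$. Hence
\begin{equation}\label{thin}
\int_0^{s_1}|E_\eta(s)|\dd s\le C(1+K)U\eta^\delta.
\end{equation}
Sum \eqref{thin} over $\eta=2^{-j}U^{1/2}$, $j\ge0$. The part of $\{g=1\}$ on which $m\le U^{1/2}$ then has measure at most $C(1+K)U^{1+\delta/2}$.

{\bf Step 3: Thick sections.}
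The set $\Omega_*(s)=\{v:\ m(s,v)>U^{1/2}\}$ has measure at most $U^{1/2}$. Apply the embedding $W^{1,1}(\R^d_v)\subset L^{d/(d-1)}(\R^d_v)$ at fixed $(s,x)$. By \eqref{hold},
$$\int_0^{s_1}\!\!\iint_{\T^d\times\Omega_*(s)}g\le C\int_0^{s_1}|\Omega_*(s)|^{\frac1d}\|\nabla_vg\|_1\dd s\le CU^{1+\frac1{2d}}.$$
As $\delta<1/d$ and $U<1$, Steps 2 and 3 give \eqref{gainest}.
\end{proof}

\subsection{De Giorgi iteration}

\begin{proof}[Proof of Theorem \ref{T2}]
For $k\ge0$ let $Y_k(s)=\iint(G(s)-k)_+$. Lemma \ref{chain} applies to \eqref{G} with $R=-B\cdot\nabla_vG$. The term $\beta'(G)R=-B\cdot\nabla_v\beta(G)$ has zero integral in $v$. Therefore, for $s_0<s$,
\begin{equation}\label{bal}
\iint\beta(G(s))+\int_{s_0}^s\!\!\iint A\beta''(G)|\nabla_vG|^2=\iint\beta(G(s_0)).
\end{equation}
Fix a smooth convex function $\Psi$ which vanishes on $(-\infty,0]$ and satisfies $0\le\Psi'\le1$, with $\Psi''\ge1$ on $[\frac13,\frac23]$ and $\Psi''=0$ on $[1,\infty)$. For $l>k$, put $Z=(G-k)/(l-k)$ and take $\beta(G)=(l-k)\Psi(Z)$ in \eqref{bal}. Since $\beta(G)\le(G-k)_+$, we get
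\begin{equation}\label{cacc}
\int_{s_0}^{s_1}\!\!\iint\mathbf 1_{\{1/3\le Z\le2/3\}}|\nabla_vZ|^2\le\frac{Y_k(s_0)}{l-k}.
\end{equation}
Letting $l\downarrow k$ in \eqref{bal} shows also that $Y_k$ is nonincreasing. In particular,
\begin{equation}\label{cheb}
|\{Z(s)>1/3\}|\le\frac{3Y_k(s_0)}{l-k},\qquad s\ge s_0.
\end{equation}

Let $0\le s_0<s_0+\ell\le s_1$. Choose smooth nondecreasing functions $\Theta$ and $\zeta$ such that $\Theta=0$ on $(-\infty,\frac13]$, $\Theta=1$ on $[\frac23,\infty)$, $\zeta=0$ on $(-\infty,s_0]$, and $\zeta=1$ on $[s_0+\ell/2,\infty)$. By Lemma \ref{chain}, $g=\zeta(s)\Theta(Z)$ solves \eqref{g} with
$$R=\zeta'\Theta(Z)-A\zeta\Theta''(Z)|\nabla_vZ|^2.$$
Since $\int_\R|\zeta'|\dd s=1$, the bounds \eqref{cacc} and \eqref{cheb} give \eqref{U} with $U=CY_k(s_0)/(l-k)$. Proposition \ref{gain} yields
$$\int_{s_0+\ell/2}^{s_0+\ell}|\{G(s)>l\}|\dd s\le C(1+K)\Big(\frac{Y_k(s_0)}{l-k}\Big)^{1+\alpha}.$$
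Integrate over $l\in(k',\infty)$, where $k'>k$, and use that $Y_{k'}$ is nonincreasing. We obtain
\begin{equation}\label{rec}
Y_{k'}(s_0+\ell)\le\frac{C(1+K)}{\ell\,(k'-k)^\alpha}\,Y_k(s_0)^{1+\alpha}.
\end{equation}

Fix $s\in(0,s_1]$ and $L>0$, and let $y_j=Y_{L(1-2^{-j})}\big(s(1-2^{-j})\big)$. Then $y_0=\|F(0)\|_1$, and \eqref{rec} gives
$$y_{j+1}\le\frac{C_0(1+K)}{sL^\alpha}\,\Lambda^jy_j^{1+\alpha},\qquad\Lambda=2^{1+\alpha}.$$
Choose $L$ by $L^\alpha=C_0\Lambda^{1/\alpha}(1+K)s^{-1}y_0^\alpha$. By induction, $y_j\le y_0\Lambda^{-j/\alpha}$. Since $Y_L(s)\le y_j$ for all $j$, it follows that $G(s)\le L$. In view of \eqref{cv} and $s\ge t/2$, this is \eqref{ultra} with $N=1/\alpha$.
\end{proof}

\section{Large time behavior}

In this section $(n,u,F)$ is a finite energy weak solution with $u_\infty=0$ and $\cE_0\le E_*$. The constants $C,c>0$ depend only on the parameters and on $E_*$.

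If $d=3$, take $p=6$. If $d=2$, take $p=4$ in case (I), and in case (C) take $p\ge4$ so large that $p/(p-2)<\gamma$. With $p_*=p/(p-2)$, we then have
$$p>d,\qquad H^1\subset L^p,\qquad\frac1{p_*}+\frac2p=1,\qquad p'\le p_*\le\frac{d+2}d,$$
and $p_*<\gamma$ in case (C). By \eqref{totE},
\begin{equation}\label{basic}
\|n(t)\|_{p_*}+\iint|v|^2F(t)+\int_0^\infty\cD\le C,
\end{equation}
and $\|n(t)\|_\gamma\le C$ in case (C). For the second moment we have used the entropy inequality
$$\frac14\iint|v|^2F\le\cH+\bar a\log\int_{\R^d}e^{|v|^2/4}M\dd v.$$

\subsection{Dissipation of the velocity}

\begin{Proposition}\label{P1}
Estimate \eqref{bdd} holds. Moreover, for almost every $t\ge1$,
\begin{equation}\label{vel}
\|u\|_{H^1}^2+\int(n+a)|u|^2+\|\cM\|_{p'}^2\le C\cD.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\bar u=\int u$, so that $\|u-\bar u\|_p\le C\|\nabla u\|_2$. We have
$$\bar n\bar u=\int nu-\int n(u-\bar u),\qquad\Big|\int nu\Big|\le(2\bar n\cE)^{1/2}.$$
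Hence $\|u\|_p\le C(1+\|\nabla u\|_2)$. By \eqref{basic}, $\|u\|_{L^2(t,t+1;L^p)}\le C$ for all $t\ge0$. Applying Theorem \ref{T2} on each interval $[t,t+1]$, we get \eqref{bdd}.

For every $L>0$ we have $a\le C\|F\|_\infty L^d+L^{-2}\int_{\R^d}|v|^2F\dd v$. Optimizing in $L$ at each $x$ gives
\begin{equation}\label{abound}
\|a(t)\|_{p_*}\le\|a(t)\|_{(d+2)/d}\le C,\qquad t\ge1.
\end{equation}
Since $\frac1{p'}=\frac1{2p_*}+\frac12$, the decomposition \eqref{mm} now yields
$$\|\cM\|_{p'}^2\le\|a\|_{p_*}\int a|b-u|^2\le C\cD.$$
The momentum constraint \eqref{mom} can be written as
$$(\bar n+\bar a)\bar u=-\int(n+a)(u-\bar u)-\int\cM.$$
Thus $|\bar u|^2\le C\cD$, and so $\|u\|_{H^1}^2\le C\cD$. Finally, $\int(n+a)|u|^2\le\|n+a\|_{p_*}\|u\|_p^2\le C\cD$.
\end{proof}

\subsection{Dissipation of the densities}

\begin{Proposition}\label{P2}
There is $T>0$, depending only on $d$, such that for all $t\ge T$,
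\begin{equation}\label{Sest}
\cS(t)\le\frac14\cH(t-T)+\frac12\int_{t-T}^t\int a|u|^2.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\vartheta(r)=\int_0^r(1-e^{-z})^2\dd z$. Choose $T$ so that $\|\Gamma^{\rm per}_{\vartheta(T)}-1\|_\infty\le\frac14$. Given a smooth function $h>0$ on $\T^d$ with $\int h=1$, set
$$h_r(x,v)=\big(e^{\vartheta(r)\Delta}h\big)\big(x+(1-e^{-r})v\big).$$
Differentiation shows that $\partial_rh_r=v\cdot\nabla_xh_r-v\cdot\nabla_vh_r+\Delta_vh_r$. Hence $\varphi(s)=\log h_{t-s}$ satisfies
$$\partial_s\varphi+v\cdot\nabla_x\varphi-v\cdot\nabla_v\varphi+\Delta_v\varphi=-|\nabla_v\varphi|^2.$$
The function $\varphi$ and its derivatives in $(x,v)$ are bounded, and $|\partial_s\varphi|\le C_h\langle v\rangle$. So it may be used in \eqref{weak}. Since $u\cdot\nabla_v\varphi-|\nabla_v\varphi|^2\le|u|^2/4$, we find
\begin{equation}\label{dual}
\int a(t)\log h\le\iint F(t-T)\log h_T+\frac14\int_{t-T}^t\int a|u|^2.
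\end{equation}

For every $v$, the function $h_T-1$ has zero mean in $x$. By the choice of $T$, it satisfies $\|h_T-1\|_\infty\le\frac14\|h-1\|_1$. Using $\log z\le z-1$ and Pinsker's inequality, we get
\begin{align*}
\iint F(t-T)\log h_T&\le\iint\big(F(t-T)-\bar aM\big)(h_T-1)\\
&\le\frac14\big(2\bar a\cH(t-T)\big)^{1/2}\|h-1\|_1.
\end{align*}

Truncate $a(t)/\bar a$ between $1/j$ and $j$, mollify, and normalize. Since $a|\log a|\in L^1$, this produces functions $h$ as above with $h\to a(t)/\bar a$ in $L^1$ and $\int a(t)\log h\to\cS(t)$. By Pinsker's inequality again, $\|a/\bar a-1\|_1^2\le2\cS/\bar a$. In the limit, \eqref{dual} gives
$$\cS(t)\le\frac12\big(\cH(t-T)\cS(t)\big)^{1/2}+\frac14\int_{t-T}^t\int a|u|^2.$$
The first term on the right is at most $\frac12\cS(t)+\frac18\cH(t-T)$. This proves \eqref{Sest}.
\end{proof}

\begin{Proposition}\label{P3}
For almost all $1\le s<t$,
\begin{equation}\label{Pest}
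\int_s^t\cP\le C\cE(s).
\end{equation}
\end{Proposition}

\begin{proof}
Only case (C) needs a proof. Fix a smooth, concave, nondecreasing $\beta$ with $\beta(z)=z$ on $[0,2\bar n]$ and $\beta$ constant on $[4\bar n,\infty)$. Define
$$n_*(t)=\int\beta(n),\qquad\Phi=\nabla\Delta^{-1}\beta(n),\qquad J(t)=\int nu\cdot\Phi.$$

{\bf Step 1: Coercivity of the pressure term.}
Since $\beta(z)\le z$, we have $n_*\le\bar n$. Choose $L\ge2\bar n$, independent of time, such that $L^{1-\gamma}\int n^\gamma\le\bar n/2$. As $\beta(z)\ge\min\{z,2\bar n\}$,
$$\frac{\bar n}2\le\int_{\{n\le L\}}n\le\frac L{2\bar n}\,n_*.$$
Thus $n_*\in[\bar n^2/L,\bar n]$. Uniformly for $y$ in this interval and for $z\ge0$,
\begin{equation}\label{pt}
(z^\gamma-y^\gamma)(\beta(z)-y)\ge c\,\Pi(z|y),\qquad(\beta(z)-y)^2\le C\,\Pi(z|y).
\end{equation}
Indeed, for $z\le2\bar n$ all these quantities are comparable to $(z-y)^2$. For $z\ge2\bar n$, both $z^\gamma-y^\gamma$ and $\Pi(z|y)$ are comparable to $z^\gamma$, while $\bar n\le\beta(z)-y\le4\bar n$.

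Since $\int n=\bar n$, we have $\int\Pi(n|n_*)=\cP+\Pi(\bar n|n_*)\ge\cP$. Therefore
\begin{equation}\label{coer}
\int n^\gamma\dv\Phi=\int(n^\gamma-n_*^\gamma)(\beta(n)-n_*)\ge c\,\cP.
\end{equation}

{\bf Step 2: Bounds for $\Phi$.}
We have $\|\beta(n)-n_*\|_2\le\|\beta(n)-\bar n\|_2$. By \eqref{pt}, the boundedness of $\beta$ and the Calder\'on-Zygmund inequality,
\begin{equation}\label{Phi}
\|\Phi\|_p+\|\nabla\Phi\|_2\le C\cP^{1/2},\qquad\|\nabla\Phi\|_q\le C_q\quad(q<\infty).
\end{equation}
It follows that
$$|J|\le\|n\|_{p_*}^{1/2}\|\sqrt n\,u\|_2\|\Phi\|_p\le C\cE.$$
By \eqref{renn},
$$\partial_t\Phi=-\nabla\Delta^{-1}\dv(\beta(n)u)+\nabla\Delta^{-1}\big((\beta(n)-n\beta'(n))\dv u\big).$$
Hence $\|\partial_t\Phi\|_p\le C\|u\|_{H^1}$.

{\bf Step 3: The momentum balance.}
Testing \eqref{e2} with $\Phi$ gives
\begin{equation}\label{test}
\int_s^t\!\!\int n^\gamma\dv\Phi=J(t)-J(s)+\int_s^t(I_1+I_2+I_3+I_4),
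\end{equation}
where
\begin{align*}
I_1&=-\int nu\cdot\partial_t\Phi,&I_2&=-\int nu\otimes u:\nabla\Phi,\\
I_3&=\int\big(\mu\nabla u:\nabla\Phi+(\mu+\mu')\dv u\,\dv\Phi\big),&I_4&=-\int\cM\cdot\Phi.
\end{align*}
Let $\frac1q=\frac1{p_*}-\frac1\gamma>0$. By Step 2 and \eqref{vel},
\begin{align*}
|I_1|&\le\|n\|_{p_*}\|u\|_p\|\partial_t\Phi\|_p\le C\cD,\\
|I_2|&\le\|n\|_\gamma\|u\|_p^2\|\nabla\Phi\|_q\le C\cD,\\
|I_3|+|I_4|&\le C\|\nabla u\|_2\|\nabla\Phi\|_2+\|\cM\|_{p'}\|\Phi\|_p\le C\cD^{1/2}\cP^{1/2}.
\end{align*}

To justify \eqref{test}, mollify $\Phi$ in $x$. The result belongs to $H^1_{\rm loc}$ in time with values in $C^1(\T^d)$, and is a legitimate test function between almost any two times. The mollification is removed by dominated convergence in the pressure term, where $\dv\Phi$ is bounded, and by the H\"older bounds above in the other terms.

Inserting these bounds and \eqref{coer} in \eqref{test}, and using Young's inequality, we get
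$$\int_s^t\cP\le C\Big(\cE(s)+\cE(t)+\int_s^t\cD\Big).$$
By \eqref{totE}, this is \eqref{Pest}.
\end{proof}

\subsection{Exponential decay}

\begin{proof}[Proof of Theorem \ref{T1}]
Estimate \eqref{bdd} was proved in Proposition \ref{P1}. Let $s\ge1$ and $t>s+T$ lie outside the exceptional null set. On $(s,s+T)$ we use $\cS\le\cE(s)$, and on $(s+T,t)$ we use \eqref{Sest} and \eqref{vel}. This gives
$$\int_s^t\cS\le T\cE(s)+\frac14\int_s^t\cE+CT\int_s^t\cD.$$
Now integrate \eqref{split} over $(s,t)$. By \eqref{vel}, \eqref{Pest} and \eqref{totE},
$$\int_s^t\cE\le C\cE(s)+\frac14\int_s^t\cE.$$
Letting $t\to\infty$, we find a constant $C_*$ such that
$$X(s):=\int_s^\infty\cE\le C_*\cE(s)=-C_*X'(s)\qquad\text{for almost every }s\ge1.$$
Hence $X(t)\le C_*\cE_0e^{-(t-1)/C_*}$ for $t\ge1$. By monotonicity, $\cE(t)\le X(t-1)$ for $t\ge2$, and $\cE(t)\le\cE_0$ for $t\le2$. We have proved that
\begin{equation}\label{first}
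\cE(t)\le C(E_*)\,\cE_0\,e^{-\lambda(E_*)t}.
\end{equation}

It remains to remove the dependence of the rate on $E_*$. By \eqref{first}, there is $T_0$, depending only on the parameters and $E_*$, such that $\cE\le1$ after $T_0$. For almost every $t_0\in(T_0,T_0+1)$, the solution restarted at $t_0$ satisfies Definition \ref{def2} with the same parameters. Applying \eqref{first} to it with $E_*=1$ gives
$$\cE(t)\le C(1)\,\cE_0\,e^{-\lambda(1)(t-t_0)},\qquad t>t_0.$$
This proves \eqref{dec} with $\lambda=\lambda(1)$. Finally, \eqref{decu} follows from \eqref{vel}, \eqref{totE} and \eqref{dec}.
\end{proof}

\section{The constant density case}

In this section $n\equiv1$ and $\dv u=0$.

\begin{proof}[Proof of Theorem \ref{T3}{\rm(1)}]
We use the usual Galerkin approximation; compare \cite{DH}. Let $\mathbb P_k$ be the $L^2$ projection onto divergence-free trigonometric polynomials of degree at most $k$. Choose $0\le F_0^k\in C_c^\infty(Q)$ converging to $F_0$ in $L^1$, with convergence of the second moment and of the entropy. Couple \eqref{e3}, with datum $F_0^k$, to
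$$\partial_tu^k=\mathbb P_k\big(\mu\Delta u^k-u^k\cdot\nabla u^k+\cM^k\big),\qquad u^k(0)=\mathbb P_ku_0.$$

For a given continuous path $u^k$ in the range of $\mathbb P_k$, the solution $F^k$ is smooth in $(x,v)$ and decays rapidly in $v$. Up to its mass, it is the law of a Langevin process with Lipschitz coefficients. Driving two such processes by the same Brownian motion shows that $\mathbb P_k\cM^k$ is a locally Lipschitz functional of the path. The contraction principle therefore gives a local solution. By \eqref{kinE},
\begin{equation}\label{appE}
\Big(\frac12\|u^k\|_2^2+\iint F^k\log\frac{F^k}M\Big)\Big|_0^t+\int_0^t\cD^k=0,
\end{equation}
so this solution is global.

Fix $T>0$. By \eqref{appE} and \eqref{Dk}, the quantities in Definition \ref{def1} are bounded uniformly in $k$. Moreover, $u^k$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$, $\cM^k$ in $L^2_tL^1$, and $\partial_tu^k$ in $L^2_tH^{-3}$. We apply the Aubin-Lions, Dunford-Pettis and Arzel\`a-Ascoli theorems. Along a subsequence, $F^k(t)\rightharpoonup F(t)$ in $L^1$ for every $t$, with $F$ weakly continuous, and
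$$u^k\to u\quad\text{in }L^2(0,T;L^5)\cap C([0,T];H^{-1}).$$

By Theorem \ref{T2}, $F^k$ is bounded in $L^\infty((\varepsilon,T)\times Q)$ for each $\varepsilon>0$. By interpolation with the second moment, $a^k$ and $a^kb^k$ converge weakly-$*$ to $a$ and $ab$ in $L^\infty(\varepsilon,T;L^{5/3})$ and $L^\infty(\varepsilon,T;L^{5/4})$, respectively. This identifies the limits of all the nonlinear terms for $t>0$, and gives
$$\int_s^t\!\!\int\cM^k\cdot u^k=\int_s^t\!\!\int\big(a^kb^k\cdot u^k-a^k|u^k|^2\big)\longrightarrow\int_s^t\!\!\int\cM\cdot u,\qquad0<s<t.$$
Hence the limit satisfies the equations and the initial conditions. It also satisfies \eqref{fluidE} from each $s>0$ at which $u^k(s)\to u(s)$ in $L^2$. After a further extraction, this is almost every $s$.

The entropy, and the integrals of the form $\int|W|^2/F$, are convex and weakly lower semicontinuous. So $F$ is a finite entropy solution, and \eqref{appE} persists as an inequality. By \eqref{kinE}, this is \eqref{fluidE} for $s=0$. A diagonal argument in $T$ completes the proof.
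\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(2)}]
We assume $u_\infty=0$. Constants may now depend on all the data. The monotonicity of $Y_k$ in Section 3, with $k=\|F_0\|_\infty$, gives $F\le e^3\|F_0\|_\infty$ on $[0,1]$. With \eqref{bdd}, $F$ is bounded on $[0,\infty)\times Q$.

{\bf Step 1: Moments.}
The following is a time-uniform version of a classical estimate \cite{Ham}. For $2\le q\le6$,
\begin{equation}\label{momq}
\sup_{t\ge0}\int_t^{t+1}\|u\|_{q+3}<\infty\quad\Longrightarrow\quad\sup_{t\ge0}\iint\langle v\rangle^qF<\infty.
\end{equation}
To prove it, use in \eqref{weak} the weight $w=\langle v\rangle^q(1+\varepsilon\langle v\rangle)^{1-q}$, $0<\varepsilon\le1$. Uniformly in $\varepsilon$,
$$c\le w\le\langle v\rangle^q,\qquad|\nabla w|\le\frac{qw}{\langle v\rangle},\qquad-v\cdot\nabla w+\Delta w\le-\frac w2+C.$$
Splitting at $\langle v\rangle=L$ and optimizing in $L$, we have
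$$\int_{\R^3}\frac{wF}{\langle v\rangle}\dd v\le\inf_{L>0}\Big(CL^{q+2}+\frac1L\int_{\R^3}wF\dd v\Big)\le C\Big(\int_{\R^3}wF\dd v\Big)^{\frac{q+2}{q+3}}.$$
By H\"older's inequality, the function $y=(\iint wF)^{1/(q+3)}\ge c$ satisfies
$$y'\le-cy+C(1+\|u\|_{q+3}).$$
Integrating and letting $\varepsilon\to0$, we obtain \eqref{momq}. By the same splitting, the conclusion of \eqref{momq} bounds $a$ in $L^\infty_tL^{(q+3)/3}$ and $ab$ in $L^\infty_tL^{(q+3)/4}$.

{\bf Step 2: Decay of the force.}
The norms $\|u\|_{L^2(t,t+1;H^1)}$ are bounded, so \eqref{momq} applies with $q=3$. Thus $a\in L^\infty_tL^2$, and
$$\|\cM-u\cdot\nabla u\|_{4/3}\le\|a\|_2^{1/2}\cD_{\rm k}^{1/2}+C\|u\|_{H^1}^2.$$
The right hand side has bounded integrals over unit time intervals. For $s=0$ and almost every $s>0$, and for almost every $t\in(s,s+2)$, Duhamel's formula for the Stokes equations gives
$$\|u(t)\|_9\le C(t-s)^{-\frac7{12}}\|u(s)\|_2+C\int_s^t(t-r)^{-\frac{23}{24}}\|(\cM-u\cdot\nabla u)(r)\|_{4/3}\dd r.$$
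Both singularities are integrable, so \eqref{momq} applies with $q=6$. Hence $a\in L^\infty_tL^3$ and $ab\in L^\infty_tL^{9/4}$.

By \eqref{mm}, $\|ab\|_1^2\le2\bar a\cE$. Interpolation gives
$$\|\cM\|_2\le\|ab\|_1^{1/10}\|ab\|_{9/4}^{9/10}+\|a\|_3\|u\|_6\le C\cE^{1/20}+C\|u\|_{H^1}.$$
By Theorem \ref{T1},
\begin{equation}\label{force}
\int_t^\infty\big(\|\cM\|_2^2+\|u\|_{H^1}^2\big)\le Ce^{-\lambda t/10},\qquad t\ge1.
\end{equation}

{\bf Step 3: Regularity.}
We recall two classical facts on the Navier-Stokes equations on $\T^3$ \cite{Serrin,Temam}. For a divergence-free datum in $H^1$ and a force in $L^2_tL^2$, there is a local solution in $C_tH^1\cap L^2_tH^2$, which continues as long as its $H^1$ norm stays bounded. It coincides with every weak solution which has the same datum and force and satisfies the energy inequality from the initial time.

By \eqref{force}, we can choose a time $T_*\ge1$ from which \eqref{fluidE} holds and for which
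$$\|\nabla u(T_*)\|_2^2+\int_{T_*}^\infty\|\cM\|_2^2$$
is as small as we wish. Regard $\cM$ as a given force. On the lifespan of the strong solution issued from $u(T_*)$, testing with $-\Delta u$ gives
$$\frac{\rm d}{{\rm d}t}\|\nabla u\|_2^2+\mu\|\Delta u\|_2^2\le C\|\nabla u\|_2^6+C\|\cM\|_2^2.$$
Since $\|\Delta u\|_2\ge2\pi\|\nabla u\|_2$, a continuity argument shows that $\|\nabla u\|_2$ remains small and that
$$\frac{\rm d}{{\rm d}t}\|\nabla u\|_2^2+\frac\mu2\|\Delta u\|_2^2\le C\|\cM\|_2^2.$$
As $\|u\|_2^2\le2\cE$, the strong solution is global. The last inequality, together with \eqref{force} and \eqref{dec}, gives the asserted decay.
\end{proof}

\end{document}
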